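\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\PP{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\Sing}{Sing}
\newcommand\subclass[1]{{\renewcommand\thefootnote{}\footnotetext{\textit{Mathematics Subject Classification (2020):} #1.}}}

\begin{document}

\title{A sharp de Bruijn--Erd\H{o}s theorem for arrangements of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least number of singular points of an arrangement of $k$ smooth complex plane curves of degree $d\geq 2$ which meet transversally and have no common point, provided that $k\geq 500d^{3}$. This number is $d^{2}(k-2d)$ for $d\geq 3$, and $4k-24$ for conics. We also find the minimum when common points are allowed, and for $d\leq 5$ we classify the arrangements having as many singular points as curves.
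\end{abstract}

\subclass{14N20, 14C20, 14H50, 05B30}

\section{Introduction}

The purpose of this note is to find out how few singular points an arrangement of smooth plane curves can have. For lines the answer is a classical theorem of de Bruijn and Erd\H{o}s \cite{dBE}: if $k$ lines are not concurrent, then they have at least $k$ intersection points, and in the complex plane this value is attained only when all the lines but one belong to a pencil. The bound itself carries over to curves of higher degree, see Pokora, Roulleau and Szemberg \cite[Lemma 4.3]{PRSz}, and it is attained by the six conics passing through five out of six general points. To our knowledge no better general bound is available, and the true minimum for large $k$ is not known in any degree $d\geq 2$.

Let us fix the setting. By a \emph{$d$-arrangement} we mean a set $\cC=\{C_{1},\dots,C_{k}\}$ of $k\geq 3$ smooth curves of degree $d\geq 2$ in $\PP$, any two of which meet transversally. Thus all singularities of $\cC$ are ordinary. If $t_{r}$ is the number of points lying on exactly $r$ of the curves, then B\'ezout's theorem gives
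$$d^{2}\binom{k}{2}=\sum_{r\geq 2}\binom{r}{2}t_{r},$$
and the number that we want to minimize is
$$f_{0}:=\sum_{r\geq 2}t_{r}.$$
The customary assumption is that no point lies on all the curves, i.e., $t_{k}=0$. We state it whenever it is used.

The preimage of an extremal line arrangement under a general endomorphism of the plane given by forms of degree $d$ has $f_{0}=d^{2}k$, and one might expect this to be the minimum. The coefficient $d^{2}$ turns out to be correct, but these arrangements are not extremal. Our main result says that for $t_{k}=0$ and $k\geq 500d^{3}$ one has
$$\min f_{0}=\begin{cases} 4k-24 & \text{if } d=2,\\ d^{2}(k-2d) & \text{if } d\geq 3.\end{cases}$$

The paper is organized as follows. In Section \ref{sec:pencils} we study arrangements containing a large pencil and construct the extremal examples. Section \ref{sec:hirz} contains a Hirzebruch-type inequality, which shows that if $f_{0}$ is small, then a typical curve passes through few singular points. In Section \ref{sec:few} we combine it with the Hodge index theorem and the gonality of plane curves to prove that almost all the curves then belong to one pencil. The main result follows in Section \ref{sec:main}, together with its counterpart for arrangements with common points. In Section \ref{sec:equality} we drop the assumption on $k$ and classify the arrangements with $f_{0}=k$ in degrees $d\leq 5$. We do not determine the minimum for $k<500d^{3}$, and in that range we do not settle the case $f_{0}=k$ for $d\geq 6$.

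\paragraph{Notation.} The ground field is $\mathbb{C}$. We use the same letter for a form and for the curve that it defines. We put
$$q(d):=\left\lfloor \frac{d^{2}}{d-1}\right\rfloor,$$
so that $q(2)=4$ and $q(d)=d+1$ for $d\geq 3$.

\section{Arrangements containing a large pencil}
\label{sec:pencils}

\subsection{A general description}
Two curves of a $d$-arrangement span a pencil with $d^{2}$ distinct base points. A third curve passes either through all of them, or it misses quite a few. This is a consequence of Max Noether's theorem that a non-constant rational function on a smooth plane curve of degree $d$ has degree at least $d-1$, see \cite{Har}.

\begin{lemma}\label{lem:gap}
Let $C,C',C''$ be three curves of a $d$-arrangement. If $C''$ does not belong to the pencil spanned by $C$ and $C'$, then at least $d-1$ points of $C\cap C'$ do not lie on $C''$.
\end{lemma}
\begin{proof}
The quotient of the equations of $C$ and $C'$ restricts to a rational function on $C''$. It is not constant, since otherwise $C''$ would be a member of the pencil. By transversality its degree equals
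$$d^{2}-\#(C\cap C'\cap C'')=\#\big((C\cap C')\setminus C''\big),$$
and Noether's theorem applies.
\end{proof}

The next count is modelled on the one used by Kelly and Moser \cite{KM} for lines.

\begin{lemma}\label{lem:count}
Suppose that $p\geq 2$ curves of a $d$-arrangement belong to a pencil with base locus $B$. Let $C_{1},\dots,C_{j}$ be curves of the arrangement outside this pencil, and put $\delta_{a}=\#(B\setminus C_{a})$. Then
$$f_{0}\geq d^{2}+(\delta_{1}+\dots+\delta_{j})(p-j+1).$$
\end{lemma}
\begin{proof}
The curve $C_{a}$ meets each of the $p$ members of the pencil in exactly $\delta_{a}$ points outside $B$. Different members are disjoint outside $B$, so we obtain a set $W_{a}\subset C_{a}\setminus B$ of $p\delta_{a}$ singular points. For $a\neq b$ the curves $C_{a}$ and $C_{b}$ share at least $d^{2}-\delta_{a}-\delta_{b}$ points of $B$, hence $\#(W_{a}\cap W_{b})\leq \delta_{a}+\delta_{b}$. Therefore
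$$f_{0}\geq \#B+\#\bigcup_{a}W_{a}\geq d^{2}+p\sum_{a}\delta_{a}-\sum_{a<b}(\delta_{a}+\delta_{b})=d^{2}+(p-j+1)\sum_{a}\delta_{a}. \qedhere$$
\end{proof}

\subsection{On the extremal arrangements}
We show that Lemma \ref{lem:count} is sharp when the sets $B\setminus C_{a}$ are pairwise disjoint.

\begin{proposition}\label{prop:construction}
Let $F,G$ be forms of degree $d$ meeting transversally in a set $B$ of $d^{2}$ points. Let $B_{1},\dots,B_{q}\subset B$ be non-empty and pairwise disjoint, and put $\Delta=\sum_{a}\#B_{a}$. Assume that for each $a$ there is a form $\Pi_{a}$ of degree $d$ whose set of zeros in $B$ is exactly $B\setminus B_{a}$. Then for every $k\geq q+2+(q-1)\Delta$ there is a $d$-arrangement of $k$ curves, not contained in a pencil, with
$$f_{0}=d^{2}+\Delta(k-2q+1)\quad\text{and}\quad t_{k}=d^{2}-\Delta.$$
\end{proposition}
\begin{proof}
Let $\mathcal{P}$ be the pencil spanned by $F$ and $G$. At each point of $B$ its members are smooth and have pairwise distinct tangents, so a general member is smooth by Bertini's theorem. Let $\mathcal{N}_{a}$ be the net spanned by $F,G,\Pi_{a}$. Its base locus is $B\setminus B_{a}$. A general $C_{a}\in\mathcal{N}_{a}$ is smooth, does not belong to $\mathcal{P}$, and satisfies $B\setminus C_{a}=B_{a}$.

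Call a member of $\mathcal{P}$ \emph{bad for $C_{a}$} if it is singular or not transversal to $C_{a}$. There are finitely many such members. Indeed, $F/G$ is a non-constant function on $C_{a}$, and at each point of $B\cap C_{a}$ only one member is tangent to $C_{a}$.

We claim that a general tuple $(C_{1},\dots,C_{q})\in\mathcal{N}_{1}\times\dots\times\mathcal{N}_{q}$ has the following properties.
\begin{itemize}
\item \emph{Any two curves $C_{a},C_{b}$ are transversal.} Fix $C_{a}$. The net $\mathcal{N}_{b}$ has no base points on $C_{a}\setminus B$, so Bertini's theorem applies there. At the points of $B$ it suffices to note that $\mathcal{N}_{b}$ contains $\mathcal{P}$, and hence members transversal to $C_{a}$.
\item \emph{No three of the curves meet outside $B$.} This holds because a general member of $\mathcal{N}_{b}$ avoids any given finite set disjoint from $B$.
\item \emph{For $a\neq b$ and any $c$, no point of $(C_{a}\cap C_{b})\setminus B$ lies on a member which is bad for $C_{c}$.} Exchanging $a$ and $b$ if necessary, we may assume that $c\neq b$. Fix $C_{a}$ and $C_{c}$. The members which are bad for $C_{c}$ cut out a finite subset of $C_{a}\setminus B$, and a general $C_{b}$ avoids it.
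\end{itemize}
These are finitely many conditions, each satisfied on a dense constructible set of tuples, which proves the claim.

The curves $C_{a}$ and $C_{b}$ meet in exactly $\#B_{a}+\#B_{b}$ points outside $B$. Taking all pairs we get $(q-1)\Delta$ distinct points. Now choose $p=k-q$ members of $\mathcal{P}$, none of them bad for any $C_{a}$, including the members passing through these points. Together with $C_{1},\dots,C_{q}$ they form a $d$-arrangement. In the notation of the proof of Lemma \ref{lem:count}, its singular locus is $B\cup\bigcup_{a}W_{a}$. Exactly $(q-1)\Delta$ points lie in two of the sets $W_{a}$, and no point lies in three. Hence
$$f_{0}=d^{2}+p\Delta-(q-1)\Delta=d^{2}+\Delta(k-2q+1).$$
The points lying on all $k$ curves are those of $B\setminus\bigcup_{a}B_{a}$.
\end{proof}

To obtain $t_{k}=0$ and a small value of $f_{0}$, we should split $B$ into as many parts as possible.

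\begin{example}[Conics]\label{ex:conics}
Let $d=2$ and let $B$ consist of four points, no three of them collinear. Any three of them lie on a conic avoiding the fourth, so we can take for $B_{1},\dots,B_{4}$ the one-point subsets. This gives $t_{k}=0$ and $f_{0}=4k-24$ for every $k\geq 18$.
\end{example}

\begin{example}[Curves of degree $d\geq 3$]\label{ex:higher}
Take a general curve $A$ of degree $d-1$ and general linear forms $\ell,\ell_{0},\ell_{1},\dots,\ell_{d}$, and put
$$F=A\ell_{0},\qquad G=\ell_{1}\cdots\ell_{d}+A\ell.$$
The common zeros of $F$ and $G$ form the sets
$$B_{0}=\ell_{0}\cap G\qquad\text{and}\qquad B_{a}=A\cap\ell_{a}\quad (a=1,\dots,d).$$
For $a\geq 1$ the set $B_{a}$ consists of $d-1$ points, which lie on no $\ell_{b}$ with $b\neq a$. The restriction of $G$ to the line $\ell_{0}$ has $d$ simple zeros, since this is so for $\ell=0$. These zeros lie neither on $A$ nor on $\ell_{1},\dots,\ell_{d}$, because the two summands of $G$ have no common zero on $\ell_{0}$. Thus $F$ and $G$ meet in $d+d(d-1)=d^{2}$ distinct points, hence transversally.

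The form $\Pi_{a}=\prod_{0\leq b\leq d,\ b\neq a}\ell_{b}$ has degree $d$, and its zeros in $B$ are exactly the points of $B\setminus B_{a}$. Proposition \ref{prop:construction} with $q=d+1$ and $\Delta=d^{2}$ gives $t_{k}=0$ and
$$f_{0}=d^{2}(k-2d)$$
for every $k\geq d^{3}+d+3$.
\end{example}

\begin{example}[Common points allowed]\label{ex:common}
In either of the above examples let us use only the set $B_{1}$, which has $d-1$ elements. We get an arrangement which is not contained in a pencil and has $f_{0}=d^{2}+(d-1)(k-1)$.
\end{example}

\section{A Hirzebruch-type inequality for $d$-arrangements}
\label{sec:hirz}

Let $\cC$ be a $d$-arrangement and let $X\to\PP$ be the blow-up of all $f_{0}$ points of $\Sing(\cC)$. We denote by $H$ the pull-back of a line, by $E_{P}$ the exceptional curve over $P$, and we put $E=\sum_{P}E_{P}$. Each curve $C_{i}$ contains at least $d^{2}$ singular points, and we write their number as $d^{2}+n_{i}$. The strict transforms $\tilde{C}_{i}$ are pairwise disjoint, and
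$$\tilde{C}_{i}^{2}=-n_{i},\qquad \tilde{C}_{i}\cdot E=d^{2}+n_{i},\qquad \tilde{C}_{i}\cdot H=d.$$
If $n_{i}=0$, then every other curve passes through all $d^{2}$ singular points on $C_{i}$. So $t_{k}=0$ implies that $n_{i}\geq 1$ for all $i$. Since $X$ has Picard number $f_{0}+1$, the Hodge index theorem then gives $f_{0}\geq k$. This use of $X$ comes from \cite{PRSz} and \cite{PSz}.

We need to bound the numbers $n_{i}$ from above. Our tool is the logarithmic Bogomolov--Miyaoka--Yau inequality.

\begin{theorem}[\cite{Miy}]\label{thm:bmy}
Let $D$ be a simple normal crossing divisor on a smooth complex projective surface $X$. If $K_{X}+D$ is linearly equivalent to an effective divisor, then
$$(K_{X}+D)^{2}\leq 3e(X\setminus D),$$
where $e$ is the topological Euler characteristic.
\end{theorem}

The following inequalities are of a well-known type, compare \cite{Hir} for lines and \cite{PRSz} for curves. We derive them in the form that we need.

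\begin{proposition}\label{prop:hirz}
For every $d$-arrangement of $k$ curves one has
\begin{equation}\label{eq:h1}
\sum_{i=1}^{k}n_{i}\leq 4f_{0}+d^{2}k+9.
\end{equation}
If $d\geq 3$, then moreover
\begin{equation}\label{eq:h2}
\sum_{i=1}^{k}n_{i}\leq 4f_{0}+(d^{2}-3d)k.
\end{equation}
\end{proposition}
\begin{proof}
Put $\tilde{C}=\sum_{i}\tilde{C}_{i}$, so that $e(\tilde{C})=(3d-d^{2})k$, while $e(X)=3+f_{0}$. Let $\Gamma\subset X$ be the pull-back of a general smooth cubic. Then $D=\tilde{C}+\Gamma$ has simple normal crossings, and $K_{X}+D\sim E+\tilde{C}$ is effective. We have
$$(K_{X}+D)^{2}=-f_{0}+2\sum_{i}(d^{2}+n_{i})-\sum_{i}n_{i}=-f_{0}+2d^{2}k+\sum_{i}n_{i}.$$
Since $e(\Gamma)=0$ and $\Gamma$ meets $\tilde{C}$ in $3dk$ points, we get $e(X\setminus D)=3+f_{0}+d^{2}k$. Theorem \ref{thm:bmy} now gives \eqref{eq:h1}.

If $d\geq 3$, then $K_{X}+\tilde{C}_{1}\sim(d-3)H+\sum_{P\notin C_{1}}E_{P}$ is effective, so we may take $D=\tilde{C}$. In this case
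$$(K_{X}+D)^{2}=9-f_{0}+2(d^{2}-3d)k+\sum_{i}n_{i},\qquad e(X\setminus D)=3+f_{0}+(d^{2}-3d)k,$$
which gives \eqref{eq:h2}.
\end{proof}

\section{On arrangements with few singular points}
\label{sec:few}

Consider many curves whose numbers $n_{i}$ are bounded. The next lemma says that each singular point lies either on few of them or on almost all of them. It is Deza's lemma on families of sets with constant pairwise intersections \cite{Deza}, and in our setting it is an instance of the Hodge index theorem.

\begin{lemma}\label{lem:deza}
Suppose that $n_{1},\dots,n_{h}\leq N$. If a point $P\in\Sing(\cC)$ lies on exactly $a$ of the curves $C_{1},\dots,C_{h}$, then
$$a(h-a)\leq Nh.$$
\end{lemma}
\begin{proof}
We may assume that $0<a<h$. Consider the divisor
$$Y=(h-a)\sum_{i\leq h,\ P\in C_{i}}\tilde{C}_{i}\;-\;a\sum_{i\leq h,\ P\notin C_{i}}\tilde{C}_{i}.$$
We have $Y\cdot H=0$ and $Y\cdot E_{P}=a(h-a)$. Since the curves $\tilde{C}_{i}$ are disjoint,
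$$-Y^{2}\leq N\big((h-a)^{2}a+a^{2}(h-a)\big)=Nh\cdot a(h-a).$$
The intersection form is negative definite on $H^{\perp}$, which contains $Y$ and $E_{P}$, and $E_{P}^{2}=-1$. The Cauchy--Schwarz inequality gives $(Y\cdot E_{P})^{2}\leq -Y^{2}$, and the lemma follows.
\end{proof}

We can now describe the arrangements with $f_{0}\leq d^{2}k$.

\begin{theorem}\label{thm:structure}
Let $\cC$ be a $d$-arrangement of $k\geq 500d^{3}$ curves with $f_{0}\leq d^{2}k$. Then there is a pencil containing more than $k-8d$ curves of $\cC$.
\end{theorem}
\begin{proof}
We first find a pencil containing more than a quarter of the curves, and then we show that it contains almost all of them.

Order the curves so that $n_{1}\leq\dots\leq n_{k}$, and put $h=\lceil k/2\rceil$. By \eqref{eq:h1} we have $\sum_{i}n_{i}\leq 5d^{2}k+9$. Since $k-h+1\geq(k+1)/2$, it follows that
$$n_{h}\leq\frac{10d^{2}k+18}{k+1}\leq 10d^{2}.$$
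For $P\in\Sing(\cC)$ let $a_{P}$ be the number of curves among $C_{1},\dots,C_{h}$ passing through $P$. Then
$$\sum_{P}a_{P}=\sum_{i\leq h}(d^{2}+n_{i})\leq d^{2}h+\frac{h}{k}(5d^{2}k+9)\leq 6d^{2}h+9.$$

For distinct $i,j,l\leq h$ put $\delta_{ijl}=\#\big((C_{i}\cap C_{j})\setminus C_{l}\big)$. Summing over all ordered triples and using Lemma \ref{lem:deza} with $N=10d^{2}$, we obtain
$$\sum_{i,j,l}\delta_{ijl}=\sum_{P}a_{P}(a_{P}-1)(h-a_{P})\leq 10d^{2}h\sum_{P}a_{P}\leq 10d^{2}h\,(6d^{2}h+9).$$
There are $h(h-1)$ ordered pairs $(i,j)$, so one of them satisfies
$$\sum_{l}\delta_{ijl}\leq\frac{10d^{2}(6d^{2}h+9)}{h-1}\leq 61d^{4},$$
where the last inequality holds because $h\geq 2000$. Let $\mathcal{P}$ be the pencil spanned by this pair of curves. By Lemma \ref{lem:gap}, at most $61d^{4}/(d-1)\leq 122d^{3}$ of the curves $C_{1},\dots,C_{h}$ lie outside $\mathcal{P}$. Hence the number $p$ of curves of $\cC$ belonging to $\mathcal{P}$ satisfies
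$$p\geq\frac{k}{2}-122d^{3}\geq\frac{k}{4}+3d^{3}>\frac{k}{4}+8d.$$

Suppose that $8d$ curves of $\cC$ lie outside $\mathcal{P}$, and apply Lemma \ref{lem:count} to them. By Lemma \ref{lem:gap} the sum of their numbers $\delta_{a}$ is at least $8d(d-1)\geq 4d^{2}$, so
$$f_{0}\geq d^{2}+4d^{2}(p-8d+1)>d^{2}k.$$
This contradicts the assumption, and therefore $k-p<8d$.
\end{proof}

\section{A sharp de Bruijn--Erd\H{o}s-type inequality}
\label{sec:main}

We are in a position to prove our main result.

\begin{theorem}\label{thm:main}
Let $\cC\subset\PP$ be a $d$-arrangement of $k\geq 500d^{3}$ curves with $t_{k}=0$. Then
$$f_{0}\geq\begin{cases} 4k-24 & \text{if } d=2,\\ d^{2}(k-2d) & \text{if } d\geq 3.\end{cases}$$
The bound is attained for all $d\geq 2$ and all $k\geq 500d^{3}$. In the case of equality, there is a pencil containing exactly $k-q(d)$ of the curves, and each of its base points is missed by exactly one of the remaining $q(d)$ curves.
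\end{theorem}
\begin{proof}
In both cases the asserted bound equals $d^{2}(k-2q(d)+2)$, which is less than $d^{2}k$. So we may assume that $f_{0}\leq d^{2}k$. By Theorem \ref{thm:structure} there is a pencil containing all the curves except $C_{1},\dots,C_{q}$, say, where $q<8d$. Let $B$ be its base locus, and put $\delta_{a}=\#(B\setminus C_{a})$ and $\Delta=\delta_{1}+\dots+\delta_{q}$. Since $t_{k}=0$, the sets $B\setminus C_{a}$ cover $B$. Hence $q\geq 1$ and $\Delta\geq d^{2}$. Lemma \ref{lem:count} gives
\begin{equation}\label{eq:final}
f_{0}\geq d^{2}+\Delta(k-2q+1).
\end{equation}
If $\Delta\geq d^{2}+1$, then
$$f_{0}>(d^{2}+1)(k-16d)\geq d^{2}k,$$
because $k\geq 16d(d^{2}+1)$. This is impossible, so $\Delta=d^{2}$ and the sets $B\setminus C_{a}$ form a partition of $B$. By Lemma \ref{lem:gap} each of them has at least $d-1$ elements, whence $q\leq q(d)$. Now \eqref{eq:final} reads
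$$f_{0}\geq d^{2}(k-2q+2)\geq d^{2}(k-2q(d)+2),$$
and equality forces $q=q(d)$. The bound is attained by Examples \ref{ex:conics} and \ref{ex:higher}.
\end{proof}

For lines the condition $t_{k}=0$ just means that the arrangement is not contained in a pencil. For $d\geq 2$ the latter condition is weaker, and it leads to a different minimum.

\begin{theorem}\label{thm:nonpencil}
Let $\cC\subset\PP$ be a $d$-arrangement of $k\geq 500d^{3}$ curves which is not contained in a pencil. Then
$$f_{0}\geq d^{2}+(d-1)(k-1).$$
Equality holds if and only if $k-1$ of the curves belong to a pencil and the last one misses exactly $d-1$ of its base points. Such arrangements exist for all $d$ and $k$ as above.
\end{theorem}
\begin{proof}
Assume that $f_{0}\leq d^{2}+(d-1)(k-1)$. Then $f_{0}\leq d^{2}k$, so Theorem \ref{thm:structure} applies. With the notation of the previous proof we have $1\leq q<8d$ and $\Delta\geq q(d-1)$, and \eqref{eq:final} holds. If $q\geq 2$, then
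$$f_{0}>d^{2}+2(d-1)(k-16d)>d^{2}+(d-1)(k-1),$$
a contradiction. So $q=1$, and then $f_{0}=d^{2}+\delta_{1}(k-1)$ with $\delta_{1}\geq d-1$. Existence is shown in Example \ref{ex:common}.
\end{proof}

Some lower bound on $k$ is necessary in both theorems.

\begin{example}\label{ex:small}
The Chilean arrangement \cite{DLPU} consists of $12$ conics with $t_{8}=9$ and $t_{2}=12$. It has $f_{0}=21<4k-24$. The six conics passing through five out of six points, no three of them collinear and not all on a conic, have $f_{0}=6<k+3$.
\end{example}

\section{On arrangements with as many singular points as curves}
\label{sec:equality}

By Theorem \ref{thm:main}, a $d$-arrangement with $t_{k}=0$ and $f_{0}=k$ has fewer than $500d^{3}$ curves. In low degrees we can find all such arrangements with the help of the theory of designs.

Consider $k$ subsets of a set with $k$ elements, each of size greater than $\lambda\geq 1$, such that any two of them share exactly $\lambda$ elements. Such families were studied by Ryser \cite{Rys} and Woodall \cite{Woo}, see also \cite[Chapter 14]{IS}. If all the subsets have the same size $r$, then they form a symmetric design, and
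$$\lambda(k-1)=r(r-1).$$
Otherwise they form a \emph{$\lambda$-design}. Ryser and Woodall conjectured that every $\lambda$-design arises from a symmetric design by fixing one block and replacing every other block by its symmetric difference with the fixed one. In that case $k-1$ of the subsets have size $2\lambda$. The conjecture is a theorem for $\lambda\leq 34$, by the work of several authors completed by Weisz \cite{Wei}.

\begin{theorem}
Let $2\leq d\leq 5$ and let $\cC$ be a $d$-arrangement of $k$ curves with $t_{k}=0$ and $f_{0}=k$. Then $d=2$, $k=6$, and $\cC$ consists of the six conics passing through five out of six points.
\end{theorem}
\begin{proof}
We apply the above to the sets $C_{i}\cap\Sing(\cC)$, which have $d^{2}+n_{i}>d^{2}$ elements, with $\lambda=d^{2}\leq 25$. If all $n_{i}$ are equal to the same number $n$, then
$$d^{2}(k-1)=(d^{2}+n)(d^{2}+n-1),$$
so $d^{2}$ divides $n(n-1)$. Since $d$ is a prime power, either $n=1$ or $n\geq d^{2}$. If the $n_{i}$ are not all equal, then $k-1$ of them are equal to $d^{2}$. This leaves two cases.
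\begin{itemize}
\item \emph{All $n_{i}$ are equal to $1$.} Then $k=d^{2}+2$, each curve misses exactly one singular point, and different curves miss different points. So any three curves share exactly $d^{2}-1$ points. In particular they do not belong to a pencil, and Lemma \ref{lem:gap} gives $d-1\leq 1$. Thus $d=2$ and $k=6$, as claimed.
\item \emph{At least $k-1$ of the numbers $n_{i}$ are $\geq d^{2}$.} Then $k=f_{0}\geq 2d^{2}$. If $d\geq 3$, then \eqref{eq:h2} gives
$$(k-1)d^{2}\leq(d^{2}-3d+4)k\leq(d^{2}-5)k,$$
that is $5k\leq d^{2}$, a contradiction. If $d=2$, then the $\tilde{C}_{i}$ are $k$ disjoint smooth rational curves with negative self-intersection on a rational surface of Picard number $k+1$. Contracting them, we obtain a normal projective surface with quotient singularities and with the Betti numbers of $\PP$, which has at least $k-1\geq 7$ singular points. But such a surface has at most five singular points, see \cite{HK}.
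\end{itemize}
Hence only the first case occurs.
\end{proof}

We end with two problems which our methods leave open.

\begin{question}
Is there a $d$-arrangement with $d\geq 6$, $t_{k}=0$ and $f_{0}=k$?
\end{question}

\begin{question}
What is the least $k_{0}(d)$ such that the inequality of Theorem \ref{thm:main} holds for all $k\geq k_{0}(d)$? In particular, is $k_{0}(d)=O(d^{2})$?
\end{question}

\end{document}
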